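# Extremal Rotating Dilaton Black Holes in Odd Dimensions at Arbitrary Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** By minimizing the mass, we prove that Einstein-Maxwell-dilaton theory has asymptotically flat extremal black holes with equal-magnitude angular momenta in every odd dimension $D\ge5$. The result holds for every nonzero dilaton coupling constant $h$ and all nonzero values of the charge and the angular momentum. We then derive the behaviour of the mass, the horizon angular velocity and the gyromagnetic ratio at large charge. The mass has three regimes, separated by the critical coupling $h^2=(D-3)^2/[2(D-1)(D-2)]$. In 5 dimensions, the fraction of the angular momentum carried by the horizon tends to $(3h^2+1)/(3h^2+4)$.

## I. Introduction

A dilaton coupled to the Maxwell field accompanies gravity in Kaluza-Klein theory and in string theory. Static charged dilaton black holes are known for every coupling constant $h$ [1]. Their extremal limit is singular when $h\neq0$. Charged dilatonic versions of the Myers-Perry black holes [2] are known in closed form only at the Kaluza-Klein value of $h$ [3]. For other values there are solutions of first order in the angular momentum [4,5].

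In odd dimensions, equal-magnitude angular momenta reduce the field equations to ordinary differential equations [6]. Allahverdizadeh, Kunz and Navarro-Lérida [7] used this to expand the extremal solutions in the charge, to 4th order for $D=5$ and to 3rd order for $D>5$. For $h=0$, Mao and Lü [8] treated the 4th order in $D=7$, partly numerically, and found irrational powers at the horizon.

Beyond small charge, the available results are numerical or concern the near-horizon region [9,10]. Blázquez-Salcedo, Kunz and Navarro-Lérida [9] found the near-horizon geometries for general $h$ and constructed global solutions numerically. They observed a critical behaviour of the horizon angular velocity at maximal charge. They also found that only some near-horizon geometries are realized globally. In 5 dimensions, the ratio $J_{\rm H}/J$ of horizon to total angular momentum ends at a value that depends on $h$, equal to $1/4$ for $h=0$ and to $1/2$ in the Kaluza-Klein case.

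Here we treat these black holes without expanding in any parameter. We prove that they exist at all charges and obtain their large-charge asymptotics. This accounts for the critical behaviour seen in [9] and reveals a second critical coupling. In 5 dimensions we find the limit of $J_{\rm H}/J$ for every $h\ne0$.

The characterization of stationary black holes as extrema of the mass is due to earlier work, see [11,12]. Our large-charge estimate is a radial version of the Bogomolny argument for dilaton gravity [13]. The main difficulty is that the horizon values of the fields are not fixed by the charges, but lie on a noncompact curve.

The paper is organized as follows. Section II presents the reduced equations and the variational problem. Section III proves existence. Section IV treats large charge in all odd dimensions, and section V the horizon in 5 dimensions. We conclude in section VI. The Appendix contains the analysis at infinity and at the horizon.

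## II. Black hole properties

### A. Einstein-Maxwell-dilaton theory

We use the action and the units $16\pi G_D=1$ of [7],

$$
S=\int d^Dx\sqrt{-g}\left(R-\tfrac12\partial_\mu\Phi\,\partial^\mu\Phi-\tfrac14e^{-2h\Phi}F_{\mu\nu}F^{\mu\nu}\right),\tag{1}
$$

and we abbreviate

$$
n=\frac{D-3}{2},\qquad N=n+1,\qquad\lambda=D-2,\qquad k^2=h^2+\frac n\lambda .\tag{2}
$$

Changing signs if necessary, we take $h$, the charge $Q$ and the angular momentum $J$ positive. The letters $c$ and $C$ denote positive constants, and $\asymp$ means equality up to bounded positive factors.

### B. Black holes in odd dimensions

We write the unit sphere $S^{D-2}$ as $d\Sigma^2+\varpi^2$, with $d\Sigma^2$ the metric of $\mathbb{CP}^n$ and $\varpi$ the Hopf one-form. The ansatz of [6,7] is equivalent to

$$
\begin{aligned}
g_{\mu\nu}dx^\mu dx^\nu&=-e^{2\alpha}dt^2+d\ell^2+r^2\left[e^{-2x}d\Sigma^2+e^{4nx}(\varpi-w\,dt)^2\right],\\
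A_\mu dx^\mu&=\chi\,dt+a_\varphi(\varpi-w\,dt).
\end{aligned}\tag{3}
$$

All functions depend on $\ell$, and a dot denotes $d/d\ell$. The equations for $\chi$ and $w$ integrate to

$$
e^{-\alpha-2h\Phi}r^\lambda(\dot\chi-a_\varphi\dot w)=-\mathcal Q,\qquad
e^{4nx-\alpha}r^{\lambda+2}\dot w=-\mathcal J(1-\eta),\qquad
\eta\equiv-\frac{\mathcal Qa_\varphi}{\mathcal J}.\tag{4}
$$

We take $s=\ln r$ as coordinate, with a prime for $d/ds$, and set $y=\dot r$, $F=r^{2n}y^2$ and $\sigma=e^\alpha/y$. After $\chi$ and $w$ are eliminated, the reduced Lagrangian is

$$
\sigma\,(P-KF-\lambda F'),\qquad K=K_0+\mathcal J^2K_1,\qquad P=P_0-\mathcal J^2P_1,\tag{5}
$$

where

$$
\begin{aligned}
K_0&=2n\lambda x'^2+\tfrac12\Phi'^2,&
P_0&=r^{2n}\left(4nNe^{2x}-2ne^{4Nx}\right)-\frac{\mathcal Q^2e^{2h\Phi}}{2r^{2n}},\\
K_1&=\frac{e^{-2h\Phi-4nx}}{2\mathcal Q^2r^2}\,\eta'^2,&
P_1&=\frac{2n\,r^{2n-2}e^{4x-2h\Phi}}{\mathcal Q^2}\,\eta^2+\frac{e^{-4nx}}{2r^{2n+2}}(1-\eta)^2 .
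\end{aligned}\tag{6}
$$

The field equations are

$$
\lambda F'+KF=P,\qquad\lambda\sigma'=K\sigma,\tag{7}
$$

together with the Euler-Lagrange equations for $x$, $\Phi$ and $\eta$. The remaining Einstein equation follows from the Bianchi identity, since $\dot r>0$. We normalize $\sigma(\infty)=1$. The equation for $\eta$ is linear,

$$
\left(\sigma Fr^{-2}e^{-2h\Phi-4nx}\eta'\right)'=\sigma\left[4nr^{2n-2}e^{4x-2h\Phi}\eta-\mathcal Q^2r^{-2n-2}e^{-4nx}(1-\eta)\right].\tag{8}
$$

### C. Physical quantities

With $A(S^{D-2})$ the area of the unit sphere, the mass, the charge, the angular momentum and the gyromagnetic ratio are

$$
\begin{gathered}
(M,\,Q,\,NJ)=A(S^{D-2})\,(\mathcal M,\,\mathcal Q,\,\mathcal J),\\
\mathcal M=\lambda\lim_{r\to\infty}(r^{2n}-F),\qquad
g=\frac{4nN\mathcal M}{\mathcal Q^2}\lim_{r\to\infty}r^{2n}\eta .
\end{gathered}\tag{9}
$$

The horizon has area $A_{\rm H}=A(S^{D-2})r_{\rm H}^\lambda$, angular velocity $\Omega=w(r_{\rm H})$ and Komar angular momentum $J_{\rm H}=J(1-\eta_{\rm H})$.

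### D. Variational method

The first of Eqs. (7) is the Hamiltonian constraint. A *configuration* on an interval $(s_1,\infty)$ consists of

- functions $x,\Phi,\eta\in H^1_{\rm loc}$ that vanish at infinity, with $x$ bounded;
- a positive solution $F$ of the constraint with $F(s_1^+)=0$.

These are initial data whose inner end is a minimal surface or a cylinder. The constraint gives

$$
\lambda(r^{2n}-F)'=KF+(2n\lambda r^{2n}-P).\tag{10}
$$

Both terms on the right are nonnegative, because $4nNe^{2x}-2ne^{4Nx}\le2n\lambda$. So $\mathcal M\in(0,\infty]$ is well defined. We denote its infimum at fixed $\mathcal Q$ and $\mathcal J$ by $\mathcal M_{\min}$.

Two solutions of the constraint, one with hatted fields, satisfy

$$
\lambda\left[\hat\sigma(\hat F-F)\right]'=\hat\sigma\left[(K-\hat K)F+\hat P-P\right].\tag{11}
$$

If $\hat F$ has zeros, we discard the region inside the last one. This leaves a configuration of the same mass.

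Now keep $x,\Phi,\eta$ fixed and change $\mathcal J\ge0$ to $\hat{\mathcal J}$. Since $(\hat{\mathcal J}^2-\mathcal J^2)(\hat\sigma-\sigma)\le0$, Eq. (11) gives

$$
\mathcal M_{\min}(\hat{\mathcal J})\le\mathcal M+(\hat{\mathcal J}^2-\mathcal J^2)E,\qquad E=\int\sigma(P_1+K_1F)\,ds .\tag{12}
$$

## III. Extremal dilaton black holes in odd dimensions

**Theorem 1.** *Let $D\ge5$ be odd and let $h$, $Q$ and $J$ be nonzero. Then $\mathcal M_{\min}$ is attained. Every minimizer defines a smooth, asymptotically flat solution of the field equations outside a degenerate horizon, with*

$$
A_{\rm H}=\frac{|J|}{\sqrt{2(D-3)}},\qquad0<\frac{J_{\rm H}}J<1 .
$$

*The fields extend continuously to the horizon, and their near-horizon limit is one of the geometries of [9].*

In particular, no configuration is lighter than these black holes. The later theorems hold for every minimizer.

### A. Adapted variables

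We choose the unit of length so that $\mathcal J=2N\sqrt n$. The claimed horizon is then at $s=0$. We introduce

$$
e^a=\frac{\mathcal Q^2e^{2h\Phi-2x}}{4nN\,r^{2n-1}},\qquad e^b=\frac{r^\lambda e^{2\lambda x}}N,\qquad f=e^{-2x}r^{-1/(2n)}F .\tag{13}
$$

We regard $\phi=(a,b,\eta)$ as a path in a space with metric and potential

$$
\begin{aligned}
|d\phi|^2&=\frac n\lambda db^2+\frac{(da+db/\lambda)^2}{4h^2}+e^{-a-b}d\eta^2,\\
V&=\tfrac12\left[e^a+e^b+\eta^2e^{-a}+(1-\eta)^2e^{-b}\right].
\end{aligned}\tag{14}
$$

The metric is homogeneous and hence complete. The constraint becomes

$$
\lambda f'+\tilde Kf=\tilde P,\qquad\tilde K=\tfrac12|\phi'-v|^2,\qquad\tilde P=4nNr^{-\lambda/(2n)}(r^\lambda-V).\tag{15}
$$

Here $v=\frac{\lambda(n-1)}n(\partial_b-\partial_a)$ has constant length.

Let $z_1=e^{b/2}$, $z_2=\eta e^{-a/2}$, $z_3=e^{a/2}$ and $z_4=(1-\eta)e^{-b/2}$, so that $z_1z_4+z_2z_3=1$. Put $\delta_1=z_1-z_4$ and $\delta_2=z_3-z_2$. Then

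$$
V=1+\tfrac12(\delta_1^2+\delta_2^2).\tag{16}
$$

Thus $\tilde P<0$ for $s<0$, and every configuration has $s_1\ge0$. The minimum $V=1$ is attained on the curve $e^a=\eta$, $e^b=1-\eta$.

With $t_1=z_1+z_4$ and $t_2=z_3+z_2$ we have

$$
2\partial_bV=t_1\delta_1,\qquad2\partial_aV=t_2\delta_2,\qquad2e^{(a+b)/2}\partial_\eta V=t_2\delta_1-t_1\delta_2 .
$$

The sum of the three squares is at least $\frac12(t_1^2+t_2^2)(\delta_1^2+\delta_2^2)$, and $t_1^2+t_2^2\ge4$. This gives a global inequality of Łojasiewicz type,

$$
|\nabla V|^2\ge c\,(V-1).\tag{17}
$$

### B. Control of the inner region

**Lemma 1.** *For each $S>0$ there is $c=c(S,n,h)>0$ with the following property. If $0<s_*\le S$ and $V(\phi_*)\le e^{\lambda s_*}$, then there is a path on $[0,s_*]$, ending at $\phi_*$, for which the solution of (15) with $f(0)=0$ satisfies $f\ge2cs^2$.*

*Proof.* Follow the gradient line of $V$ downward from $\phi_*$. By (17), $\sqrt{V-1}$ decreases at a rate per unit length that is bounded below. The line therefore reaches $V=1$ after a finite length.

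Let $e(s)=e^{\lambda s}-1$, and parametrize the line so that $\sqrt{V-1}$ is proportional to $e(s)$. Since $V(\phi_*)-1\le e(s_*)$,

$$
|\phi'|^2\le\frac C{s_*},\qquad r^\lambda-V\ge e(s)\left(1-\frac{e(s)}{e(s_*)}\right).
$$

Hence $\int_0^{s_*}\tilde K\,ds\le C$, and integration of (15) gives $f(s)\ge C^{-1}\int_0^{s/2}e(t)\,dt\ge2cs^2$. ∎

The lemma lets us improve configurations. Extend $f$ by zero for $s\le s_1$. Suppose that $f(S)>cS^2$, but that $f\le cs^2$ somewhere in $(0,S)$, and let $s_*$ be the last such point. Then $\tilde P(s_*)\ge0$, since otherwise $f$ would decrease just beyond $s_*$. We replace the part $s<s_*$ by the path of Lemma 1. This raises $f(s_*)$, and by (11) it strictly lowers the mass.

After this replacement, or if none is needed, $f\ge cs^2$ on $(0,S]$. Integrating (15) with $r^\lambda-1\le Cs$, we obtain

$$
cs^2\le f\le Cs^2,\qquad\int_0^s\left(\tilde Kf+V-1\right)\le Cs^2 .\tag{18}
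$$

It follows that $\int_{s/2}^s|\phi'|^2\le C$, so the length of $\phi$ on $[s/2,s]$ is at most $C\sqrt s$. Summing over dyadic intervals shows that $\phi(0)$ exists, with

$$
{\rm dist}(\phi(s),\phi(0))\le C\sqrt s,\qquad V(\phi(0))=1 .\tag{19}
$$

### C. Proof of Theorem 1

Configurations of finite mass exist, for instance with $x=\Phi=\eta=0$. Take a minimizing sequence with masses at most $\mathcal M_0$.

By (10), $r^{2n}-\mathcal M_0/\lambda\le F\le r^{2n}$, and the integral of the right side of (10) is bounded. Choose $S$ so that $F\ge r^{2n}/2$ for $s\ge S$. In that region the Cauchy-Schwarz inequality gives $|x|+|\Phi|\le Cr^{-n}$, and $\eta$ is bounded in $H^1(S,\infty)$. Hence $\phi(S)$ stays in a compact set, and $f(S)>cS^2$ after decreasing $c$. We may therefore assume that (18) and (19) hold uniformly along the sequence.

A subsequence of the paths converges locally uniformly on $[0,\infty)$ and weakly in $H^1_{\rm loc}(0,\infty)$. The limit still has $x,\Phi,\eta\to0$ at infinity. The monotone functions $r^{2n}-F$ converge pointwise along a further subsequence, to $r^{2n}-F_\infty$, say. By weak lower semicontinuity,

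$$
\lambda F_\infty'+KF_\infty=P-\nu,
$$

where $\nu$ is a nonnegative measure, finite near $s=0$. Then $F=F_\infty+(\lambda\sigma)^{-1}\int_0^s\sigma\,d\nu$ solves the constraint and vanishes at $s=0$. Since $F\ge F_\infty>0$, it defines a configuration of mass $\mathcal M_{\min}$.

A minimizer cannot be improved, so every minimizer obeys (18) and (19). In particular $s_1=0$, which is the stated area, and $0<\eta_{\rm H}<1$.

Small compactly supported variations of $\phi$ keep $F$ positive. Equation (11) then gives the Euler-Lagrange equations of (5). The minimizer is therefore smooth, and (4) completes it to a solution of all field equations. Its behaviour at the two ends is derived in the Appendix. ∎

We need two consequences of Eq. (8). The maximum principle gives $0\le\eta\le1$. Multiplying (8) by $\eta$, integrating, and using (4) gives

$$
\Omega=2\mathcal JE .\tag{20}
$$

By (12), $\mathcal M_{\min}$ is a concave function of $\mathcal J^2$, and $\partial M/\partial J=N\Omega$ wherever the derivative exists.

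## IV. Black holes at large charge

In this section we choose the unit of length so that $\mathcal Q=2n/k$, and define

$$
j=\mathcal J,\qquad\Delta=\mathcal M_{\min}-\frac{\mathcal Q}k,\qquad p=\frac{(D-3)\,k^2}{(D-2)\,h^2}.\tag{21}
$$

In arbitrary units $j\propto J/Q^{(D-2)/(D-3)}$, so large charge means $j\to0$. The exponent $p$ decreases with $h$. It equals $2$ and $1$, respectively, at

$$
h_2^2=\frac{(D-3)^2}{2(D-1)(D-2)},\qquad h_1^2=\frac{(D-3)^2}{2(D-2)} .\tag{22}
$$

**Theorem 2.** *For all $j>0$ we have $\Delta>0$, that is, $Q/M<k$. As $j\to0$,*

$$
\begin{aligned}
h<h_2:&\quad\Delta\sim C_*\,j^2,&&\Omega\sim2C_*\,j,\\
h=h_2:&\quad\Delta\sim\frac{j^2\ln(1/j)}{2n(n+2)},&&\Omega\sim\frac{j\ln(1/j)}{n(n+2)},\\
h>h_2:&\quad\Delta\asymp j^p,&&\Omega\asymp j^{p-1},
\end{aligned}\tag{23}
$$

*where, with $B$ the Euler beta function,*

$$
C_*=\frac{1-k^2}{4(n+k^2)}\,B\!\left(1-\frac2p,\,\frac Nn\right).
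$$

*For every $h\neq0$, the gyromagnetic ratio has the limit*

$$
g\to\frac{(D-1)(D-2)(D-3)}{(D-1)(D-3)+2(D-2)h^2}.\tag{24}
$$

Thus $\Omega$ vanishes at maximal charge for $h<h_1$, stays finite and nonzero for $h=h_1$, and diverges for $h>h_1$. This is the critical behaviour observed in [9].

The coupling $h_2$ marks the point beyond which the mass is no longer quadratic in $J$. It coincides, in every odd dimension, with the coupling at which the $q^2$ correction to $g$ found in [7] vanishes. The limit (24) equals the extremal value of the slow-rotation formula of [5], although these black holes are never slowly rotating near their horizon.

### A. Upper bound on the mass

Let $\kappa=n/(\lambda k^2)\in(0,1)$. The static black holes [1] have $x=0$ and

$$
r^{2n}=\xi H^\kappa,\qquad e^{h\Phi}=H^{\kappa-1},\qquad e^{2\alpha}=H^{-2\kappa}\left(1-\frac m\xi\right),\qquad H=1+\frac q\xi .\tag{25}
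$$

Here $\xi\ge m$ and $q(q+m)=1$. Their mass is $\lambda m+2nq/k^2\le\lambda m+\mathcal Q/k$. On this background,

$$
E=\frac1{4n}\int_m^\infty\xi^{-\lambda/n}H^{-1/k^2}\left[(1-\eta)^2+k^2(\xi+q)^2\left(\frac{\eta^2}n+\xi(\xi-m)\eta_\xi^2\right)\right]d\xi .\tag{26}
$$

For $m=0$ the weight in this integral is $\xi^{-2/p}(1+\xi)^{-1/k^2}$. Substitution shows that the Euler-Lagrange equation is then solved by

$$
\eta_0=\frac{\eta_*}{1+\xi},\qquad\eta_*=\frac n{n+k^2}.\tag{27}
$$

Let $E_{\xi_1}[\eta]$ be the $m=0$ integral restricted to $\xi\ge\xi_1$, and let $I(\xi_1)=E_{\xi_1}[\eta_0]$. At small $\xi$ the square bracket tends to $1-\eta_*$. Hence, as $\xi_1\to0$,

$$
I\to C_*\ \ (p>2),\qquad I\sim\frac{\ln(1/\xi_1)}{4n(n+2)}\ \ (p=2),\qquad I\asymp\xi_1^{1-2/p}\ \ (p<2).\tag{28}
$$

To obtain $C_*$, an integration by parts replaces the square bracket by $1-\eta_0$, and two beta integrals remain.

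We now apply (12) to the static black hole with $\eta=\eta_0$. This gives

$$
\Delta\le\lambda m+j^2\,(1+O(m))\,I(m).
$$

The choices $m=j^3$, $m=j^2$ and $m=j^p$ yield the three upper bounds on $\Delta$ in (23).

### B. Control of the outer region

From now on a subscript $0$ refers to the static solution with $m=0$, and $\xi$ is defined by $r^{2n}=\xi^{1-\kappa}(1+\xi)^\kappa$. Then

$$
y_0=1-\frac\kappa{1+\xi},\qquad\sigma_0r^{2n}=\frac\xi{y_0},\qquad2n\,ds=y_0\,d\ln\xi .
$$

**Lemma 2.** *We have $\Delta>0$, and there are constants $\Lambda$ and $C$, depending only on $n$ and $h$, such that the horizon lies at $\xi<\Lambda\Delta$. For $\xi\ge\Lambda\Delta$ and $\epsilon=(\Delta/\xi)^{1/2}$,*

$$
|x|+|\Phi-\Phi_0|+|y-y_0|+|\sigma/\sigma_0-1|\le C\epsilon,\qquad j^2E_\xi[\eta]\le(1+C\epsilon)\Delta .\tag{29}
$$

*Proof.* Define $z=\kappa e^{h\Phi}r^{-2n}$, $\theta=1-y-z$ and $X=y\Phi'-2\lambda hz$. Both $\theta$ and $X$ vanish on the static solution. The constraint reads

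$$
2\lambda yy'+2n\lambda y^2+\tfrac12y^2\Phi'^2+2\lambda^2k^2z^2+\mathcal R=2n\lambda,
$$

where

$$
\mathcal R=2n\lambda y^2x'^2+\left(2n\lambda-4nNe^{2x}+2ne^{4Nx}\right)+j^2r^{-2n}(P_1+K_1F)\ge0 .
$$

Using $z'=(h\Phi'-2n)z$ and completing the square, we find

$$
2\lambda y(\theta'+2n\theta)=-2n\lambda(1-y+z)\theta+\tfrac12X^2+\mathcal R .\tag{30}
$$

At the horizon $y=0$, and $P=0$ implies $z^2\le\kappa<1$. So $\theta>0$ there, and (30) keeps it positive. Since $1-y+z$ is integrable at infinity, $\Delta=\lim2\lambda r^{2n}\theta>0$.

Next let $\rho=r^{2n}e^{n\Phi/(\lambda h)}$, so that $\rho_0=\xi$, and let $\mathcal B=2\lambda\rho\theta$. Then $\mathcal B(\infty)=\Delta$ and

$$
y\mathcal B'=\rho\left[\tfrac12X^2+\frac{2n}h\theta X-2n\lambda\theta^2+\mathcal R\right]\ge\rho\left[\tfrac14X^2+\mathcal R-C\theta^2\right].\tag{31}
$$

We move inward from infinity for as long as

$$
\xi\ge\Lambda\Delta,\qquad\mathcal B\le2\Delta,\qquad|\Phi-\Phi_0|\le\epsilon_0 .
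$$

In this region $\rho\asymp\xi$ and $\theta\le C\epsilon^2$. Also $y\ge(1-\kappa)/2$, provided $\epsilon_0$ and $1/\Lambda$ are small. Integration of (31) gives

$$
\mathcal B+\int_s^\infty\frac\rho y\left(\tfrac14X^2+\mathcal R\right)ds\le(1+C\epsilon^2)\Delta .\tag{32}
$$

The Cauchy-Schwarz inequality now yields $\int_s^\infty(|X|+|x'|)\,ds\le C\epsilon$. By the definition of $X$,

$$
(\Phi-\Phi_0)'=2\lambda h\left(\frac zy-\frac{z_0}{y_0}\right)+\frac Xy=\Gamma\,(\Phi-\Phi_0)+O(|X|+\theta).
$$

The coefficient $\Gamma$ is bounded, and it is nonnegative because $z/(1-z)$ increases with $\Phi$. Integrating inward gives $|\Phi-\Phi_0|\le C\epsilon$.

For large $\Lambda$ these estimates strictly improve the assumptions on $\mathcal B$ and $\Phi$. They therefore hold for all $\xi\ge\Lambda\Delta$, and since $y$ is bounded below there, the horizon lies further in.

The bound on $y$ follows from $y=1-z-\theta$. The bound on $\sigma$ follows from (7), because the integrals of $\mathcal R$, $|\Phi'-\Phi_0'|$ and $|\Phi'-\Phi_0'|^2$ are $O(\epsilon)$. The last inequality in (29) is (32) with only the rotational part of $\mathcal R$ retained. ∎

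### C. Proof of Theorem 2

By Theorem 1, the horizon lies at $\xi\asymp j^p$. Lemma 2 therefore gives $\Delta\ge cj^p$, which settles the mass for $p<2$.

For $p\ge2$ we use that $E_{\xi_1}$ is convex and that $\eta_0$ solves its Euler-Lagrange equation. The first variation about $\eta_0$ is a boundary term, and $0\le\eta\le1$, so

$$
E_{\xi_1}[\eta]\ge I(\xi_1)-C\xi_1^{2-2/p}.
$$

Insert this into (29) with $\xi_1=\Lambda'\Delta$. Let $j\to0$ and then $\Lambda'\to\infty$. For $p=2$, the upper bound on $\Delta$ ensures $\ln(1/\xi_1)\ge(2-o(1))\ln(1/j)$. The resulting lower bounds match the upper bounds.

For the angular velocity, (12) and (20) give

$$
\Delta(\mu j)-\Delta(j)\le\tfrac12(\mu^2-1)\,j\,\Omega\qquad\text{for all }\mu>0 .
$$

If $p\ge2$, then $\Delta(\mu j)/\Delta(j)\to\mu^2$. Taking one value of $\mu$ on each side of $1$ gives $\Omega\sim2\Delta/j$. If $p<2$, the choices $\mu=1/2$ and $\mu$ large give $\Omega\asymp\Delta/j$.

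Finally, by Lemma 2 the coefficients of (8) converge locally uniformly to their static values. Any subsequential limit of $\eta$ differs from $\eta_0$ by a bounded solution of the homogeneous static equation. At each end, $\xi\to0$ and $\xi\to\infty$, that equation has one positive and one negative exponent. A bounded solution thus vanishes at both ends, and it is zero by the maximum principle.

The relative errors $C\epsilon$ in the coefficients are integrable at infinity, uniformly in $j$. By variation of constants, the coefficient of $1/\xi$ in $\eta$ then converges to $\eta_*$. Equation (9) gives $g\to2N\eta_*$, which is (24). ∎

## V. Charged dilaton black holes in 5 dimensions

**Theorem 3.** *For $D=5$ and every $h\neq0$,*

$$
\lim_{j\to0}\frac{J_{\rm H}}J=\frac{3h^2+1}{3h^2+4}.\tag{33}
$$

For the Kaluza-Klein value $h^2=2/3$ this is $1/2$, and for $h\to0$ it tends to $1/4$. Both values agree with [9].

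Since $k^2=h^2+1/3$ and $\eta_*=1/(1+k^2)$, we must show that $\eta_{\rm H}\to\eta_*$. Lemma 2 does not reach the horizon, so a further argument is needed.

### A. Radial equations

We return to the units of section III, where now $v=0$. Define $\tau$ by $d\tau=-e^{-\alpha}r^{-3}d\ell$, with $\tau=0$ at infinity and $\tau=\infty$ at the horizon. In this section a prime denotes $d/d\tau$. Rescaling $t$ rescales $\tau$, and we use this freedom.

With $\mathcal C=8e^{2\alpha+2x}r^4$ and $e^u=\mathcal C/r^3$, the reduced Lagrangian becomes

$$
\tfrac12\left[(\ln\mathcal C)'^2-u'^2-|\phi'|^2\right]+\mathcal C-e^uV,
$$

and the constraint sets its energy to zero. At the horizon $\mathcal C$, $(\ln\mathcal C)'$ and $u'$ vanish. Hence $\mathcal C=2/\tau^2$. Let

$$
S_1=e^{u+b},\quad S_2=\eta^2e^{u-a},\quad S_3=e^{u+a},\quad S_4=(1-\eta)^2e^{u-b},\quad G=e^{-a-b}\eta'^2 .
$$

The remaining equations are

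$$
\begin{gathered}
2u''=u'^2+|\phi'|^2=S_1+S_2+S_3+S_4,\\
(\ln S_1)''=2S_1+S_2-S_4-G,\qquad(\ln S_3)''=2k^2S_3+S_4+(1-2k^2)(S_2+G),\\
(e^{-a-b}\eta')'=e^{-a-b}\left[\eta S_1-(1-\eta)S_3\right].
\end{gathered}\tag{34}
$$

The first line implies $u''\ge u'^2/2$, and hence $0<-u'\le2/\tau$. It follows that

$$
\int_\tau^\infty\left(u'^2+|\phi'|^2\right)d\tau\le\frac4\tau,\qquad|s'|\le\frac2{3\tau}.\tag{35}
$$

### B. The intermediate region

**Lemma 3.** *Consider solutions with $j\to0$ and points on them with $s\to\infty$ and $\xi\to0$. Normalize $\tau=1$ at these points. Then $S_2,S_4,G\to0$ locally uniformly on $(0,\infty)$, and in $C^1_{\rm loc}$*

$$
S_1\to\tau^{-2},\qquad k^2S_3\to\tau^{-2},\qquad u'\to-\frac{1+k^{-2}}{2\tau}.
$$

*Proof.* Let $\mathfrak d=|\ln\tau^2S_1|+|\ln k^2\tau^2S_3|$, and suppose first that $\mathfrak d$ is bounded at the chosen points.

By (35), the functions $\ln S_1$, $\ln S_3$ and $u-u(1)$ are locally bounded in $H^1$, while $e^{u(1)}=2/r^3\to0$. Since $S_2\le e^{2u}/S_3$ and $S_4\le e^{2u}/S_1$, both tend to zero. We have $e^{-a-b}=e^{2u}/(S_1S_3)$ and $0\le\eta\le1$. The last of Eqs. (34) then bounds $\eta'$ locally, so $G\to0$.

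Every subsequential limit solves $(\ln S_1)''=2S_1$ and $(\ln S_3)''=2k^2S_3$, with first derivatives square integrable at infinity. Hence

$$
S_1=(\tau+c_1)^{-2},\qquad k^2S_3=(\tau+c_3)^{-2},\qquad c_1,c_3\ge0 .\tag{36}
$$

It remains to show that $\mathfrak d\to0$ at the chosen points, for then $c_1=c_3=0$.

We have $\tau^2S_1=e^{6x}$ and $k^2\tau^2S_3=(z/\kappa)^2e^{-2x}$. By Lemma 2, $\mathfrak d\to2\ln(1+\xi)$ locally uniformly in $\xi>0$. Suppose that $\mathfrak d>\epsilon_1>0$ at the chosen points along a subsequence. Fix $\xi_*$ with $2\ln(1+\xi_*)<\epsilon_1$, and move inward from $\xi_*$ to the first point where $\mathfrak d=\epsilon_1$.

These new points again have $s\to\infty$ and $\xi\to0$. Normalize $\tau=1$ there. By the second bound in (35), $\tau(\xi_*)\to0$. The limit (36) then has $\mathfrak d\le\epsilon_1$ on all of $(0,1]$, which forces $c_1=c_3=0$. This contradicts $\mathfrak d(1)=\epsilon_1$. ∎

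We now introduce coordinates $\Theta$ and $Y$ by

$$
e^a=\eta_*e^{\Theta-(1-\eta_*)Y},\qquad e^b=(1-\eta_*)e^{\Theta+\eta_*Y},
$$

so that $e^Y=S_1/(k^2S_3)$. We measure the deviation from the line $Y=0$, $\eta=\eta_*$ by

$$
\zeta=e^{-(a+b)/2}(\eta-\eta_*),\qquad U=Y^2+\zeta^2 .
$$

Equations (34) give

$$
\begin{aligned}
Y''&=2k^2S_3(e^Y-1)-2e^{-a-b}S_1\left[k^{-2}(1-\eta)^2e^{-Y}-k^2\eta^2\right]+2(k^2-1)G,\\
\zeta''&=\left[S_1+S_3+\tfrac14(a+b)'^2-\tfrac12(a+b)''\right]\zeta+\eta_*e^{-(a+b)/2}(S_1-k^2S_3).
\end{aligned}
$$

The bracket in the first line vanishes at $Y=0$, $\eta=\eta_*$, and $G=[\zeta'+\frac12(a+b)'\zeta]^2$. In the limit of Lemma 3 we have $e^{-a-b}\to0$, and these equations become

$$
\begin{aligned}
\tau^2Y''&=2Y+o(1)\left(|Y|+|\zeta|+\tau|\zeta'|\right),\\
\tau^2\zeta''&=\tfrac14(7+k^{-4})\,\zeta+o(1)\left(|Y|+|\zeta|\right).
\end{aligned}
$$

Fix $S$ large and take $j$ small. In the region between $\xi=1/S$ and $s=S$ we then have $U\le1$ and $U''\ge2U/\tau^2$. Normalize $\tau=1$ at $s=S$. The outer end $\tau_{\rm out}$ of the region tends to zero with $j$, by (35). Comparison with the solutions $\tau^{-1}$ and $\tau^2$ gives

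$$
U(\tau)\le\frac{\tau_{\rm out}}\tau+\tau^2\qquad(\tau_{\rm out}\le\tau\le1).\tag{37}
$$

### C. Proof of Theorem 3

In the new coordinates, the metric (14) is diagonal:

$$
|d\phi|^2=\gamma_1d\Theta^2+\gamma_2dY^2+e^{-a-b}d\eta^2,
$$

with positive constants $\gamma_i$. Let $T=e^a+e^b$. By convexity $T\ge e^\Theta$, with equality only for $Y=0$. With $\Theta_+=\max(\Theta,0)$,

$$
V=\cosh(\ln T)+\tfrac12Te^{-a-b}\left(\eta-\frac{e^a}T\right)^2\ge\cosh\Theta_+ .\tag{38}
$$

The projection $\Pi(\Theta,Y,\eta)=(\Theta_+,0,\eta_*)$ therefore increases neither lengths nor $V$.

Fix $\tau_2<1/2$ and define a comparison path $\hat\phi$ as follows.

- For $\tau\le\tau_2$, take $\hat\phi=\phi$.
- On $[\tau_2,2\tau_2]$, keep $\Theta$, which is positive there, and interpolate $(Y,\eta)$ linearly to $(0,\eta_*)$.
- For $\tau\ge2\tau_2$, take $\hat\phi=\Pi\phi$.

Since $\phi$ minimizes the mass, $\hat f\le f$ at $\tau_2$. The identity (11), applied to (15), gives

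$$
\int_{\tau_2}^\infty\omega\left[\tfrac12\left(|\phi'|^2-|\hat\phi'|^2\right)+e^u\left(V(\phi)-V(\hat\phi)\right)\right]d\tau\le0 .\tag{39}
$$

Here $\omega$ is the exponential of $\frac13\int(\tilde K_\phi-\tilde K_{\hat\phi})\,ds$, taken from the given point out to $\tau_2$.

On $[\tau_2,2\tau_2]$, Lemma 3 gives $|s'|\asymp1/\tau$ and $\omega\asymp1$. By (38), the bracket in (39) is at least $-CU(\tau_2)/\tau_2^2$ there. For $\tau\ge2\tau_2$ the bracket is nonnegative and $\omega$ is nondecreasing. Therefore

$$
\int_1^\infty\left[\tfrac12\gamma_2Y'^2+\tfrac12G+e^u(V-\cosh\Theta_+)\right]d\tau\le\frac{CU(\tau_2)}{\tau_2},\tag{40}
$$

with $C$ independent of $j$ and $\tau_2$. We use (37), let $j\to0$, and then let $\tau_2\to0$. The left side of (40) tends to zero.

At $s=S$ the ratio $V/r^3=\frac14\tau^2\sum_iS_i$ is close to $\frac14(1+k^{-2})$, which is less than $1$. Lemma 1 and minimality then give $f(S)\ge2cS^2$. Hence (18) and (19) hold with constants independent of $j$. Since $\phi(S)$ is bounded, a subsequence of the paths converges uniformly for $0\le s\le S$.

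On compact subintervals of $(0,S]$, the quantity $|ds/d\tau|=\sigma F$ is bounded above and below, by (7) and (18). So (40) shows that the limit path has constant $Y$ and $\eta$, and satisfies $V=\cosh\Theta_+$. At $s=S$ we have $\Theta>0$, and equality in (38) forces $Y=0$ and $\eta=\eta_*$. Hence $\eta_{\rm H}\to\eta_*$. ∎

On the line $Y=0$, $\eta=\eta_*$, the equations reduce to $u''=e^u\cosh\Theta$ and $\gamma_1\Theta''=e^u\sinh\Theta$. These are the radial equations of static extremal dyonic dilaton black holes in 4 dimensions, studied in [14].

## VI. Summary and Conclusion

We have shown that extremal rotating dilaton black holes with equal-magnitude angular momenta exist at every charge, in all odd dimensions $D\ge5$ and for all $h\neq0$. They minimize the mass among the configurations of section II.D.

At large charge their mass approaches $Q/k$. The excess is proportional to $J^2$ below the coupling $h_2$, acquires a logarithm at $h_2$, and scales as $J^p$ with $p<2$ above it. The horizon angular velocity has a further transition at $h_1$. We have obtained the limiting gyromagnetic ratio in all odd dimensions, and the limiting horizon angular momentum in 5 dimensions.

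Several questions remain open. We have not proved that the minimizer is unique. We have therefore not proved that it coincides with the perturbative branch of [7] or the numerical branch of [9], nor that it depends continuously on the charge. The coefficient of $j^p$ for $h>h_2$ is undetermined. We claim only a continuous extension to the horizon, and the results of [7,8] indicate that smoothness should not be expected for generic $h$. Finally, the invariant line of section V is special to 5 dimensions, and we have no analogue of (33) for $D>5$.

## Appendix

We complete the proof of Theorem 1, in the units of section III and with a prime for $d/ds$.

**Infinity.** Finite mass gives $F=r^{2n}+O(1)$, $\sigma=1+O(r^{-2n})$ and $x,\Phi=O(r^{-n})$. The dilaton equation is

$$
(\sigma F\Phi')'=\sigma\,\partial_\Phi(KF-P).
$$

Its right side is integrable by (10), so $r^{2n}\Phi$ has a finite limit.

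Up to exponentially small corrections of the coefficients, the other two equations read

$$
\eta''+(2n-2)\eta'-4n\eta=O(r^{-4n}),\qquad x''+2nx'-4Nx=O(r^{-4n-2}),
$$

where the second uses the decay of $\eta$ obtained from the first. Their exponents are $(2,-2n)$ and $(2,-2n-2)$. The growing solutions are excluded, so $r^{2n}\eta$ has a finite limit and $x=O(r^{-2n-2})$, with corresponding decay of derivatives.

Integrating (4) from infinity gives $\chi=O(r^{-2n})$ and $w=O(r^{-2n-2})$. This is the asymptotic form used in [7], with the charges (9).

**Horizon.** By (18) and (19), $\dot s\asymp s$. The horizon is therefore at $\ell=-\infty$, and $s$ decays exponentially in $\ell$. The $tt$ Einstein equation is

$$
\ddot\alpha+\dot\alpha^2+\lambda\dot s\dot\alpha=\frac{4nNe^{2x}}{r^{\lambda+2}}\left[\frac{z_4^2}2+\frac{n\,z_3^2}\lambda+\frac{z_2^2}{2\lambda}\right]+\frac{e^{-a-b}\dot\eta^2}{2\lambda}.
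$$

By (18) and (19), the right side differs from the constant $L^{-2}=2nNe^{2x_{\rm H}}$ by a function integrable in $\ell$. The coefficient $\dot s$ is also integrable.

This equation is linear in $e^\alpha$. Levinson's theorem [15] states that an integrable perturbation of a constant linear system with distinct real exponents has solutions asymptotic to the unperturbed ones. Since $e^\alpha=\sigma y$ is bounded, we obtain $e^\alpha\sim{\rm const}\cdot e^{\ell/L}$ and $\dot\alpha\to1/L$.

Equations (7) imply

$$
K\dot s^2=2\lambda\dot\alpha\dot s+2n\lambda\dot s^2-Pr^{-2n-2}=O(s),
$$

so $\dot x$, $\dot\Phi$ and $\dot\eta$ tend to zero. By the field equations, so do the second derivatives. The curvature in the orthonormal frame of (3) thus has a finite limit.

Let $\varrho=\int_{-\infty}^\ell e^\alpha d\ell$. We pass to ingoing coordinates by $d\tilde t=dt+e^{-\alpha}d\ell$ and $\tilde\varpi=\varpi+we^{-\alpha}d\ell$. The metric becomes

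$$
-e^{2\alpha}d\tilde t^2+2\,d\tilde t\,d\varrho+r^2\left[e^{-2x}d\Sigma^2+e^{4nx}(\tilde\varpi-w\,d\tilde t)^2\right].
$$

By (4), $dw/d\varrho$ and $d\chi/d\varrho$ have finite limits. The metric, the dilaton and, after a gauge transformation, the potential are therefore continuous at $\varrho=0$.

Since $e^{2\alpha}\sim\varrho^2/L^2$, the horizon is degenerate. The near-horizon limit is the geometry of [9] with $AdS_2$ radius $L$ and squashing $e^{2\lambda x_{\rm H}}=NJ_{\rm H}/J$.

## References

[1] G. W. Gibbons and K. Maeda, Nucl. Phys. B **298**, 741 (1988).

[2] R. C. Myers and M. J. Perry, Annals Phys. **172**, 304 (1986).

[3] J. Kunz, D. Maison, F. Navarro-Lérida and J. Viebahn, Phys. Lett. B **639**, 95 (2006).

[4] J. H. Horne and G. T. Horowitz, Phys. Rev. D **46**, 1340 (1992).

[5] A. Sheykhi, M. Allahverdizadeh, Y. Bahrampour and M. Rahnama, Phys. Lett. B **666**, 82 (2008).

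[6] J. Kunz, F. Navarro-Lérida and J. Viebahn, Phys. Lett. B **639**, 362 (2006).

[7] M. Allahverdizadeh, J. Kunz and F. Navarro-Lérida, arXiv:1007.4250.

[8] Q.-Y. Mao and H. Lü, arXiv:2512.14829; see also Q.-Y. Mao, L. Ma and H. Lü, arXiv:2307.14458.

[9] J. L. Blázquez-Salcedo, J. Kunz and F. Navarro-Lérida, arXiv:1311.0062; arXiv:1309.2088.

[10] A. Colling and J. Liu, arXiv:2606.26263.

[11] D. Sudarsky and R. M. Wald, Phys. Rev. D **46**, 1453 (1992).

[12] S. Dain, J. Diff. Geom. **79**, 33 (2008).

[13] G. W. Gibbons, D. Kastor, L. A. J. London, P. K. Townsend and J. Traschen, Nucl. Phys. B **416**, 850 (1994).

[14] W.-J. Geng, B. Giant, H. Lü and C. N. Pope, arXiv:1811.01981; S. Cremonini, M. Cvetič, C. N. Pope and A. Saha, arXiv:2304.04791.

[15] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 3, Sec. 8.
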